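\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\hfill$\Box$\bigskip}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\re}{Re}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Discrepancy and singular values of graphs and Hermitian matrices: sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a Hermitian matrix $A=(a_{ij})$ of size $n\geq2$ with mean entry $\rho$, let
\[
\disc(A)=\max_{\varnothing\neq X,Y\subset[n]}\frac{1}{\sqrt{|X||Y|}}\Big|\sum_{i\in X}\sum_{j\in Y}(a_{ij}-\rho)\Big|.
\]
Bollob\'as and Nikiforov proved that $\sigma_2(A)=O(\disc(A)\log n)$. We show that the largest value of $\sigma_2(A)/\disc(A)$ is $\log n+O(1)$, and that for adjacency matrices of graphs it is $(1/\pi+o(1))\log n$. More precisely, a $d$-regular graph $G$ of order $n$ and discrepancy at most $\alpha<d$ satisfies
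\[
\frac{\sigma_2(G)}{\alpha}\leq\frac{\log(nd/\alpha^2)}{\pi}\,\sin\frac{\pi\log(d/\alpha)}{\log(nd/\alpha^2)}+72.
\]
For large $n$, this is attained up to an additive constant whenever $nd$ is even, $d\leq n/2$ and $\sqrt{d\log^3n}\leq\alpha\leq d/4$. In particular, the best leading constant in Bilu and Linial's converse of the expander mixing lemma is $1$.

\textbf{Keywords:} \textit{discrepancy, second singular value, expander mixing lemma, pseudo-random graphs, best constants}
\end{abstract}

\section{Introduction}

We write $\mu_1(A)\geq\dots\geq\mu_n(A)$ for the eigenvalues of a Hermitian matrix $A$ of size $n$, and $\|A\|=\sigma_1(A)\geq\dots\geq\sigma_n(A)$ for its singular values. The all-ones matrix is $E_n$, the indicator of a set $X$ is $\one_X$, and $\log$ is the natural logarithm. For $X,Y\subset[n]$, put $A(X,Y)=\sum_{i\in X}\sum_{j\in Y}a_{ij}$, and let
\[
\rho(A)=\frac{A([n],[n])}{n^2},\qquad
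\disc(A)=\max_{X,Y\neq\varnothing}\frac{\big|A(X,Y)-\rho(A)|X||Y|\big|}{\sqrt{|X||Y|}}.
\]
Graphs are simple. The parameters $\mu_i(G)$, $\sigma_i(G)$ and $\disc(G)$ are those of the adjacency matrix $A(G)$. All implied constants are absolute.

By the expander mixing lemma, $\disc(G)\leq\sigma_2(G)$ for regular graphs. In the opposite direction, Bollob\'as and Nikiforov \cite{BN} proved that every Hermitian matrix of size $n\geq2$ satisfies
\begin{equation}\label{bn}
\sigma_2(A)\leq C\disc(A)\log n
\end{equation}
with $C=18906$, and that the logarithm is needed even for dense regular graphs. Bilu and Linial \cite{BL} showed that a $d$-regular graph with $\disc(G)\leq\alpha<d$ has
\begin{equation}\label{bl}
\sigma_2(G)=O\big(\alpha(\log(d/\alpha)+1)\big),
\end{equation}
and that this order is also correct. Extensions to other matrices are due to Butler \cite{Bu} and Nikiforov \cite{Ni}. The strongest explicit bound for general Hermitian matrices that we know of is Lev's (\cite{Lev2}, Theorem 2): if $B=A-\rho(A)E_n$ is nonzero and $d$ is its largest absolute row sum, then
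\begin{equation}\label{lev}
\sigma_2(A)\leq\|B\|\leq32\sqrt2\,\big(\log(d/\|B\|)+4\big)\disc(A).
\end{equation}
This gives (\ref{bn}) with $C=16\sqrt2+o(1)$.

These results settle orders of magnitude. Our aim is to find the extremal functions themselves. In section \ref{mat} we prove that
\[
\sigma_2(A)\leq(\log n+4)\disc(A),
\]
and that only the additive constant can be improved. We also show that for $\sigma_{k+1}(A)$ the right factor is $(1+o(1))\log(n/k)$ as $n/k\to\infty$.

Our main results concern graphs, for which the answer is different. For $0<\alpha<d\leq n$, set
\begin{equation}\label{defF}
h=\log\frac d\alpha,\qquad L=\log\frac{nd}{\alpha^2},\qquad
F(n,d,\alpha)=\frac L\pi\sin\frac{\pi h}{L},
\end{equation}
and note that $0<h\leq L/2$. In section \ref{gr} we prove that a graph of order $n$, maximum degree at most $d$ and discrepancy at most $\alpha$ satisfies
\begin{equation}\label{main}
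\sigma_2(G)\leq\alpha\big(F(n,d,\alpha)+72\big).
\end{equation}
From this we deduce
\[
\sigma_2(G)\leq\alpha\Big(\log\frac d\alpha+72\Big)\qquad\text{and}\qquad
\sigma_2(G)\leq\Big(\frac1\pi\log n+73\Big)\disc(G).
\]
In section \ref{con} we construct regular graphs that attain (\ref{main}) to within $O(\alpha)$ for a wide range of $n$, $d$ and $\alpha$. They show that the leading constants $1$ and $1/\pi$ are best possible. As a by-product, in section \ref{levc} we disprove a conjecture of Lev on the largest eigenvalue of a graph.

\section{\label{mat}Singular values and discrepancy of Hermitian matrices}

Let $B=A-\rho(A)E_n$. Since $E_n$ has rank one, Weyl's inequalities (\cite{HJ}, Theorem 3.3.16) give
\begin{equation}\label{weyl}
\sigma_{j+1}(A)\leq\sigma_j(B)\qquad(1\leq j<n).
\end{equation}
All our upper bounds will be proved for $B$.

For a real vector $x$, let $x_+$ and $x_-$ be its positive and negative parts. The \emph{four parts} of a complex vector $x$ are $(\re\,\omega x)_+$, where $\omega^4=1$. The vector $x$ is a combination of its four parts with coefficients of modulus one, and their squared norms add up to $\|x\|^2$.

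\subsection{A sharp bound on $\sigma_2$}

\begin{theorem}\label{herm}
Every Hermitian matrix $A$ of size $n\geq2$ satisfies
\[
\sigma_2(A)\leq\min\big\{\log(n/2)+4,\ 2\log_2n\big\}\disc(A).
\]
If $A$ is real, then also $\sigma_2(A)\leq\big(\frac12\log(n/2)+2\big)\disc(A)$.
\end{theorem}

The proof adapts an argument that Lev \cite{Lev1} gave for nonnegative matrices. In particular, the estimate for the positive coordinates in the next proof is his Lemma 1.

\begin{lemma}\label{vec}
Let $n\geq2$, and let $z\in\mathbb C^n$ satisfy $|\sum_{j\in X}z_j|\leq\sqrt{|X|}$ for all $X\subset[n]$. Then $\|z\|^2\leq\min\{\log(n/2)+4,\ 2\log_2n\}$. If $z$ is real, then $\|z\|^2\leq\frac12\log(n/2)+2$.
\end{lemma}

\begin{proof}
Suppose first that $z$ is real, with positive coordinates $z_1\geq\dots\geq z_k$, where $k\geq1$. Put $w_j=\sqrt j-\sqrt{j-1}$. Summation by parts gives $\sum_{j\leq k}z_j^2\leq\sum_{j\leq k}z_jw_j$. Hence, by the Cauchy--Schwarz inequality,
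\[
\sum_{j=1}^kz_j^2\leq\sum_{j=1}^kw_j^2
=1+\sum_{j=2}^k\Big(\int_{j-1}^j\frac{ds}{2\sqrt s}\Big)^2\leq1+\frac14\log k.
\]
The negative coordinates are treated in the same way. As $k(n-k)\leq n^2/4$, we obtain $\|z\|^2\leq2+\frac12\log(n/2)$; this also holds if only one sign occurs. For complex $z$, we apply this bound to the real and imaginary parts and get $\|z\|^2\leq\log(n/2)+4$.

The last expression is less than $2\log_2n$ for $n\geq6$. For $n\leq4$ we have $\|z\|^2\leq n\leq2\log_2n$. If $n=5$, two coordinates, of moduli $1\geq a\geq b$, form an angle of at most $2\pi/5$. Since $\cos(2\pi/5)>0.3$, we have $a^2+1.6b^2\leq2$, and so $a^2+b^2\leq13/8$. Thus $\|z\|^2\leq37/8<2\log_25$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{herm}]
Let $\alpha=\disc(A)$, and let $\gamma$ be the relevant bound of Lemma \ref{vec}. Applied to a multiple of $B\one_Y$, the lemma gives $\|B\one_Y\|\leq\alpha\sqrt{\gamma|Y|}$ for every $Y$. Let $x$ be a unit eigenvector of $B$, chosen real if $B$ is real. Then
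\[
|\langle Bx,\one_Y\rangle|=|\langle x,B\one_Y\rangle|\leq\alpha\sqrt{\gamma|Y|}
\]
for every $Y$, and a second application gives $\|Bx\|\leq\alpha\gamma$. Now use (\ref{weyl}).
\end{proof}

The identity matrix of size $2$ has $\sigma_2=1$ and discrepancy $1/2$. Therefore the least $C$ for which (\ref{bn}) holds for all $n\geq2$ is exactly $2/\log2=2.885\ldots$

\subsection{A bound on $\sigma_{k+1}$}

Further down the spectrum, $\log n$ can be replaced by a smaller function.

\begin{theorem}\label{kyfan}
If $A$ is a Hermitian matrix of size $n$ and $1\leq k<n$, then
\[
\sigma_{k+1}(A)\leq\frac1k\sum_{j=2}^{k+1}\sigma_j(A)\leq\Big(\sqrt{\log(n/k)}+5\Big)^2\disc(A).
\]
\end{theorem}

\begin{proof}
Let $\alpha=\disc(A)$. For a nonnegative vector $u$, set
\[
\nu(u)=\int_0^\infty|\{i:u_i>t\}|^{1/2}\,dt.
\]
Since $u=\int_0^\infty\one_{\{i:u_i>t\}}\,dt$, we have $|\langle Bu,v\rangle|\leq\alpha\nu(u)\nu(v)$ for nonnegative $u,v$.

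Take orthonormal eigenvectors $e_1,\dots,e_k$ of $B$ with eigenvalues $\varepsilon_j\sigma_j(B)$, where $\varepsilon_j=\pm1$. Let $\xi_1,\dots,\xi_k$ be independent standard complex Gaussian variables, and put $x=\sum\xi_je_j$ and $y=\sum\varepsilon_j\xi_je_j$. Each of the four parts of $x$ and of $y$ is distributed as $u=(\re x)_+$. Hence, by the Cauchy--Schwarz and Minkowski inequalities,
\begin{equation}\label{gauss}
\sum_{j=1}^k\sigma_j(B)=\mathbb E\langle Bx,y\rangle\leq16\alpha\,\mathbb E\,\nu(u)^2
\leq16\alpha\Big(\int_0^\infty\sqrt{m(t)}\,dt\Big)^2,
\end{equation}
where $m(t)=\sum_i\mathbb P(u_i>t)\leq n$.

The numbers $p_i=\mathbb E|x_i|^2$ are at most $1$ and add up to $k$. Also $\mathbb Eu_i^2=p_i/4$ and $\mathbb Eu_i^4=3p_i^2/8$. Thus $\int_0^\infty tm(t)\,dt=k/8$ and $\int_0^\infty t^3m(t)\,dt\leq3k/32$. Split the integral in (\ref{gauss}) at $\sqrt{k/n}$ and at $1$, and apply the Cauchy--Schwarz inequality to the last two pieces. This gives
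\[
\int_0^\infty\sqrt{m(t)}\,dt\leq\sqrt k+\sqrt{\frac k{16}\log\frac nk}+\sqrt{\frac{3k}{64}}
\leq\frac{\sqrt k}4\Big(\sqrt{\log\frac nk}+5\Big),
\]
and the result follows from (\ref{weyl}) and (\ref{gauss}).
\end{proof}

\subsection{Tightness of the two bounds}

For even $n$, the real matrix in section 2.2 of \cite{BN} has $\mu_2\geq2\log(n/2)$ and discrepancy less than $4$. So the real case of Theorem \ref{herm} is tight up to the additive constant. To gain the factor $2$ in the complex case, we discretize the function $1/\zeta$ on the plane.

\begin{theorem}\label{tight}
For all $k\geq1$ and $n\geq4k$, there is a Hermitian matrix $A$ of size $n$ with $0<\disc(A)\leq1$ and $\sigma_{k+1}(A)\geq\log(n/k)-O(1)$.
\end{theorem}

\begin{proof}
Let $f(\zeta)=1/(\sqrt\pi\,\zeta)$. If $|\omega|=1$ and $t>0$, the set $\{\re\,\omega f>t\}$ is a disc of diameter $1/(\sqrt\pi\,t)$, and so has area $1/(4t^2)$. Hence every measurable $S\subset\mathbb C$ of area $s$ satisfies
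\begin{equation}\label{area}
\Big|\int_Sf\Big|=\max_{|\omega|=1}\int_S\re\,\omega f\leq\int_0^\infty\min\Big\{s,\frac1{4t^2}\Big\}dt=\sqrt s.
\end{equation}
Put $l=\lfloor\frac12\sqrt{n/k}\rfloor$ and cut $[-l,l]^2$ into $4l^2$ unit squares $Q$. Let $z$ be the vector with coordinates $z_Q=\int_Qf$. It is nonzero, and its coordinates add up to $0$ because $f$ is odd. If $\zeta\in Q$ and $|\zeta|\geq3$, then $z_Q=f(\zeta)+O(|\zeta|^{-2})$, so
\[
|z_Q|^2=\frac1{\pi|\zeta|^2}+O(|\zeta|^{-3}).
\]
Integrating over $3\leq|\zeta|\leq l$, we find that $\|z\|^2\geq2\log l-O(1)=\log(n/k)-O(1)$.

Let $B$ be the direct sum of $k$ copies of $zz^*$, padded with zeros to size $n$, and let $A=E_n+B$. Then $\rho(A)=1$. If $X_j$ and $Y_j$ are the parts of $X$ and $Y$ in the $j$th block, (\ref{area}) gives
\[
|B(X,Y)|\leq\sum_{j=1}^k\sqrt{|X_j||Y_j|}\leq\sqrt{|X||Y|}.
\]
Finally, the nonzero eigenvalues of $A$ are $n$ and, with multiplicity $k$, the number $\|z\|^2\leq n$.
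\end{proof}

\section{\label{gr}Second singular value and discrepancy of graphs}

The entries of an adjacency matrix are nonnegative and at most $1$, and its row sums are bounded by the maximum degree. The next theorem uses all three restrictions. In view of (\ref{weyl}), it implies (\ref{main}).

\begin{theorem}\label{up}
Let $0<\alpha<d\leq n$, and let $A$ be a symmetric matrix of size $n$ with entries in $[0,1]$, row sums at most $d$ and $\disc(A)\leq\alpha$. Then
\[
\|A-\rho(A)E_n\|\leq\alpha\big(F(n,d,\alpha)+72\big)\leq\alpha\big(\log(d/\alpha)+72\big).
\]
\end{theorem}

\begin{corollary}\label{pi}
Every graph $G$ of order $n\geq2$ satisfies
\[
\sigma_2(G)\leq\Big(\frac1\pi\log n+73\Big)\disc(G).
\]
\end{corollary}

As in \cite{BL}, we use the discrepancy only for those pairs of level sets for which no trivial estimate is better. The proofs in \cite{BL} and \cite{BN} round the coordinates of a vector, which costs a constant factor. We compare the matrix with an integral operator instead, at only an additive cost, and then find the norm of that operator exactly.

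We shall use Schur's test: if $\kappa\geq0$ is a kernel, $\psi$ is positive almost everywhere, and
\[
\int\kappa(s,t)\psi(t)\,dt\leq\lambda\psi(s),\qquad\int\kappa(s,t)\psi(s)\,ds\leq\lambda\psi(t),
\]
then the operator with kernel $\kappa$ has norm at most $\lambda$ on $L^2$.

\subsection{A comparison with integral operators}

For a nonnegative $u\in\mathbb R^n$, let $u^*$ be the function on $(0,n]$ whose value on $(j-1,j]$ is the $j$th largest coordinate of $u$. Its $L^2$ norm is $\|u\|$. By a \emph{monomial} we mean a function $cs^{\pm1/2}t^{\pm1/2}$, with $c>0$ and any choice of the two signs.

\begin{lemma}\label{comp}
Let $g_1,\dots,g_l$ be monomials, and let $R$ be the set of points of $(0,n]^2$ at which all of them are at least $1$. Suppose that a real square matrix $B$ of size $n$ satisfies
\[
B(X,Y)\leq\sqrt{st}\,\min\{1,g_1(s,t),\dots,g_l(s,t)\}
\]
whenever $|X|=s\geq1$ and $|Y|=t\geq1$. Then, for all nonnegative $u,v\in\mathbb R^n$,
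\[
u^TBv\leq\iint_R\frac{u^*(s)v^*(t)}{4\sqrt{st}}\,ds\,dt+18\,l\,\|u\|\|v\|.
\]
\end{lemma}

\begin{proof}
Set $\eta_i=\min\{g_i,1/g_i\}^{1/2}$ and $\varphi=\one_R+9\sum_i\eta_i$. We claim that, for all $X$ and $Y$,
\begin{equation}\label{major}
B(X,Y)\leq\int_0^{|X|}\!\!\int_0^{|Y|}\frac{\varphi(s,t)}{4\sqrt{st}}\,dt\,ds.
\end{equation}
We may assume that both sets are nonempty. Let $P=(|X|,|Y|)$ and $P'=(a^2|X|,b^2|Y|)$, where $a$ and $b$ are independent and uniform in $(0,1)$. The right-hand side of (\ref{major}) equals $\sqrt{|X||Y|}\,\mathbb E\varphi(P')$. The ratio $g_i(P')/g_i(P)$ lies between $ab$ and $1/(ab)$, so
\begin{equation}\label{eta}
9\,\mathbb E\eta_i(P')\geq9\eta_i(P)\,\mathbb E\sqrt{ab}=4\eta_i(P).
\end{equation}
If $P\notin R$, then $g_i(P)<1$ for some $i$. In this case $\mathbb E\varphi(P')\geq4\eta_i(P)\geq g_i(P)$, which gives (\ref{major}). If $P\in R$, then Markov's inequality shows that, for each $i$,
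\[
\mathbb P\big(g_i(P')<1\big)\leq\mathbb P\big(ab<1/g_i(P)\big)\leq\eta_i(P)\,\mathbb E(ab)^{-1/2}=4\eta_i(P).
\]
Together with (\ref{eta}), this yields $\mathbb E\varphi(P')\geq1$, and (\ref{major}) follows again.

Apply (\ref{major}) to $X=\{i:u_i>\tau\}$ and $Y=\{j:v_j>\tau'\}$, and integrate over $\tau,\tau'>0$. Since $\{u^*>\tau\}=(0,|X|]$ and $\{v^*>\tau'\}=(0,|Y|]$, we obtain
\[
u^TBv\leq\int_0^n\!\!\int_0^n\frac{\varphi(s,t)}{4\sqrt{st}}\,u^*(s)v^*(t)\,ds\,dt.
\]
Finally,
\[
\int_0^\infty\eta_i(s,t)\frac{dt}t=\int_0^\infty\eta_i(s,t)\frac{ds}s=\int_{-\infty}^\infty e^{-|\tau|/4}\,d\tau=8.
\]
By Schur's test with $\psi(s)=s^{-1/2}$, each kernel $9\eta_i/(4\sqrt{st})$ has norm at most $18$, and the lemma follows.
\end{proof}

As a first application, we sharpen the row-sum bounds of \cite{BL} and \cite{Lev2}.

\begin{proposition}\label{rows}
Let $0<\alpha\leq d$, and let $B$ be a Hermitian matrix with absolute row sums at most $d$ and $|B(X,Y)|\leq\alpha\sqrt{|X||Y|}$ for all $X,Y$. Then
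\[
\|B\|\leq4\alpha\big(\log(d/\alpha)+36\big).
\]
\end{proposition}

\begin{proof}
For $|\omega|=1$, apply Lemma \ref{comp} to the entrywise real part of $\omega B/\alpha$, with the two monomials $(d/\alpha)(s/t)^{\pm1/2}$. The set $R$ is given by $|\log(s/t)|\leq2\log(d/\alpha)$. By Schur's test with $\psi(s)=s^{-1/2}$, the kernel $\one_R/(4\sqrt{st})$ has norm at most $\log(d/\alpha)$. Hence
\[
|u^TBv|\leq\alpha\big(\log(d/\alpha)+36\big)\|u\|\|v\|
\]
for nonnegative $u,v$. It remains to note that the norms of the four parts of a unit vector add up to at most $2$.
\end{proof}

Writing $r=\|B\|/\alpha$ and using $\log r\leq r/160+4.1$, we deduce that $r\leq5\log(d/\|B\|)+165$. This is better than (\ref{lev}) for all values of the parameters.

\subsection{The function $F$ as an eigenvalue}

Given $0<\alpha<d\leq n$, define
\begin{align*}
R^+&=\big\{(s,t)\in(0,n]^2:\ \alpha\sqrt{st}\leq\min\{st,ds,dt\}\big\},\\
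R^-&=\big\{(s,t)\in(0,n]^2:\ \alpha\sqrt{st}\leq dst/n\big\}.
\end{align*}
These are the pairs of sizes for which trivial counting leaves room for a surplus, respectively a deficit, of $\alpha\sqrt{st}$ edges.

\begin{lemma}\label{sine}
Both $R^+$ and $R^-$ lie in $[s_0,n]^2$, where $s_0=\alpha^2/d$. The operator on $L^2(0,n]$ with kernel
\[
\kappa(s,t)=\frac{\one_{R^+}(s,t)+\one_{R^-}(s,t)}{4\sqrt{st}}
\]
has norm $F(n,d,\alpha)$, and this number is an eigenvalue with a nonnegative eigenfunction.
\end{lemma}

\begin{proof}
Let $h$ and $L$ be as in (\ref{defF}). Substitute $s=s_0e^{2p}$ and $t=s_0e^{2q}$, so that $p,q\leq L/2$. The two sets become
\[
R^+:\quad p+q\geq h,\ \ |p-q|\leq h;\qquad\qquad R^-:\quad p+q\geq L-h.
\]
As $h\leq L/2$, either condition forces $p,q\geq0$. This proves the first assertion.

Let $\psi(s)=s^{-1/2}\sin(\pi p/L)$ for $s_0\leq s\leq n$, and $\psi(s)=0$ for $s<s_0$. Fix $p\in[0,L/2]$. The section of $R^+$ at $p$ is the interval
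\[
|p-h|\leq q\leq\min\{p+h,L/2\}.
\]
The section of $R^-$ is empty if $p+h<L/2$, and is $[L-h-p,L/2]$ otherwise. The reflection $q\mapsto L-q$ preserves $\sin(\pi q/L)$ and maps the latter interval onto $[L/2,p+h]$. So in both cases
\begin{align*}
\int_0^n\kappa(s,t)\psi(t)\,dt&=\frac1{2\sqrt s}\int_{|p-h|}^{p+h}\sin\frac{\pi q}L\,dq\\
&=\frac1{\sqrt s}\cdot\frac L\pi\sin\frac{\pi h}L\sin\frac{\pi p}L=F(n,d,\alpha)\psi(s).
\end{align*}
Since $\kappa$ is symmetric and $\psi>0$ on $(s_0,n]$, Schur's test shows that this eigenvalue is the norm.
\end{proof}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of Theorem \ref{up}]
Let $B=A-\rho(A)E_n$. Since $0\leq\rho(A)\leq d/n$, sets $X$ and $Y$ of sizes $s$ and $t$ satisfy
\[
B(X,Y)\leq\min\{\alpha\sqrt{st},st,ds,dt\},\qquad
-B(X,Y)\leq\min\{\alpha\sqrt{st},dst/n\}.
\]
Thus Lemma \ref{comp} applies to $B/\alpha$ with $l=3$ and $R=R^+$, and to $-B/\alpha$ with $l=1$ and $R=R^-$.

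Let $x$ and $y$ be real unit vectors. Then
\[
x^TBy=x_+^TBy_++x_-^TBy_-+x_+^T(-B)y_-+x_-^T(-B)y_+.
\]
The functions $f=((x_+^*)^2+(x_-^*)^2)^{1/2}$ and $g=((y_+^*)^2+(y_-^*)^2)^{1/2}$ have norm $1$. By the Cauchy--Schwarz inequality, both
\[
x_+^*(s)y_+^*(t)+x_-^*(s)y_-^*(t)\qquad\text{and}\qquad x_+^*(s)y_-^*(t)+x_-^*(s)y_+^*(t)
\]
are at most $f(s)g(t)$. Likewise $\|x_+\|\|y_\pm\|+\|x_-\|\|y_\mp\|\leq1$. Adding the four estimates given by Lemma \ref{comp} and using Lemma \ref{sine}, we get
\[
\frac{x^TBy}\alpha\leq\iint\kappa(s,t)f(s)g(t)\,ds\,dt+54+18\leq F(n,d,\alpha)+72.
\]
The second inequality of the theorem holds because $\sin\theta\leq\theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pi}]
Let $A=A(G)$, $B=A-\rho(A)E_n$ and $\alpha=\disc(A)$. By (\ref{weyl}), it suffices to bound $\|B\|$. Replacing $A$ by $E_n-A$ only changes the sign of $B$, so we may assume that $A$ is a symmetric $(0,1)$-matrix with $\rho(A)\leq1/2$. Let $d$ be its largest row sum.

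If $\alpha\geq d$, then $\|B\|\leq2d\leq2\alpha$. Otherwise, let $X$ consist of a row with $d$ ones, and let $Y$ be the set of their positions. This pair shows that $\alpha\geq\sqrt d/2$. Hence $F(n,d,\alpha)\leq L/\pi\leq\frac1\pi\log4n$, and Theorem \ref{up} completes the proof.
\end{proof}

\section{\label{con}A class of extremal regular graphs}

We now show that regular graphs attain the bound of Theorem \ref{up}.

\begin{theorem}\label{low}
There are constants $C$ and $n_0$ with the following property. Let $n\geq n_0$ and $1\leq d\leq n/2$ be integers with $nd$ even, and let $\sqrt{d\log^3n}\leq\alpha\leq d/4$. Then there is a $d$-regular graph $G$ of order $n$ with
\[
\disc(G)\leq\alpha\qquad\text{and}\qquad\mu_2(G)\geq\alpha\big(F(n,d,\alpha)-C\big).
\]
\end{theorem}

For a number $\beta$ slightly smaller than $\alpha$, we shall build a symmetric matrix $W$ of size $n$ with the following properties:

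\emph{(a)} every row sum of $W$ equals $d$;

\emph{(b)} every entry of $W$ lies in $[d/(2n),1]$;

\emph{(c)} $\disc(W)\leq\beta$;

\emph{(d)} $\mu_2(W)\geq\alpha(F(n,d,\alpha)-O(1))$.

The weights $1/\sqrt{ij}$ and the $2\times2$ sign pattern used in $W$ come from \cite{BN}. We restrict the positive and the negative weights to the two different regions $R^+$ and $R^-$, and then balance the row sums without increasing the discrepancy. First we explain how to pass from $W$ to a graph.

\subsection{A theorem of Tropp}

We need the matrix Bernstein inequality, in the following two-sided form of Theorem 1.4 in \cite{Tr}.

\begin{theorem}\label{tropp}
Let $S_1,S_2,\dots$ be finitely many independent random symmetric matrices of size $n$, with $\mathbb ES_j=0$, $\|S_j\|\leq1$ and $\|\sum\mathbb ES_j^2\|\leq v$. Then, for every $t>0$,
\[
\mathbb P\Big(\Big\|\sum S_j\Big\|\geq t\Big)\leq2n\exp\Big(-\frac{t^2}{2v+2t/3}\Big).
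\]
\end{theorem}

Part (i) of the next lemma is a well-known consequence (cf.\ Oliveira \cite{Ol}). Part (ii) uses the familiar device of switching edges.

\begin{lemma}\label{round}
Let $n$ be large, $d\geq\log^2n$ and $r=\lceil4\sqrt{d\log n}\rceil$. Let $W$ be a symmetric matrix of size $n$ with entries in $[0,1]$ and row sums at most $d$.

\emph{(i)} There is a graph $H$ with $\|A(H)-W\|\leq r$, in which every degree is within $r$ of the corresponding row sum of $W$.

\emph{(ii)} If $d\leq n/2$ is an integer, $nd$ is even, and $W$ satisfies (a) and (b), then there is a $d$-regular graph $G$ with $\|A(G)-W\|\leq100\sqrt{d\log n}$.
\end{lemma}

\begin{proof}
(i) Join each pair $i<j$ independently with probability $w_{ij}$. The matrix $A(H)-\mathbb EA(H)$ is a sum as in Theorem \ref{tropp}, with one term for each pair. The sum of the expected squares is diagonal with entries at most $d$, so we may take $v=d$. Let $t=3\sqrt{d\log n}\leq d$. Then $\|A(H)-\mathbb EA(H)\|\geq t$ with probability at most $2n^{-2}$. By the scalar case of the same theorem, a given degree differs from its mean by $t$ or more with probability at most $2n^{-3}$. So some $H$ avoids all these events. The diagonal of $W$ adds at most $1$ to each error, and $t+1\leq r$.

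(ii) Note that $r=o(d)$. Apply (i) to $(1-r/d)W$. As $\|W\|=d$, we obtain a graph $H$ with $\|A(H)-W\|\leq2r$ and all degrees in $[d-2r,d]$. By (b), any two sets $X,Y$ of size at least $n/4$ satisfy
\begin{equation}\label{many}
A(H)(X,Y)\geq\frac{dn}{32}-2rn>2rn.
\end{equation}

Call $d-\deg u$ the \emph{deficiency} of a vertex $u$. The total deficiency is even and at most $2rn$. While it is positive, we perform the following step. Choose vertices $u,v$ of positive deficiency, allowing $u=v$ only if this vertex has deficiency at least $2$. Choose an edge $xy$ with $x,y\notin\{u,v\}$ such that $ux$ and $vy$ are not edges, and such that neither $x$ nor $y$ is already an end of $10r$ deleted edges. Delete $xy$, and add $ux$ and $vy$. No degree exceeds $d$ afterwards, and the total deficiency drops by $2$, so there are at most $rn$ steps.

Let us check that $xy$ can always be chosen. At most $2rn/(10r)=n/5$ vertices are ends of $10r$ deleted edges. Hence the sets $X$ and $Y$ of admissible choices for $x$ and $y$ have size at least $n-2-d-n/5\geq n/4$. At most $rn$ edges have been deleted, and each contributes at most $2$ to the left-hand side of (\ref{many}). So some edge of $H$ between $X$ and $Y$ is still present.

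The final graph $G$ is $d$-regular. At each vertex, at most $2r+2\cdot10r$ pairs have been changed, so $\|A(G)-A(H)\|\leq22r$. Therefore $\|A(G)-W\|\leq24r\leq100\sqrt{d\log n}$.
\end{proof}

\subsection{The blocks of $W$}

Let $m$ be an integer and $0<\beta<D\leq m$. Let $R^\pm$ be the regions of Lemma \ref{sine}, with $(m,D,\beta)$ in place of $(n,d,\alpha)$. Define symmetric matrices $K^\pm$ of size $m$ by
\[
K^\pm_{ij}=
\begin{cases}
\beta/(4\sqrt{ij})&\text{if }(i-1,i]\times(j-1,j]\text{ meets }R^\pm,\\
0&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{blocks}
The matrices $K^+$ and $K^-$ have the following properties:

\emph{(i)} $0\leq K^\pm(X,Y)\leq\beta\sqrt{|X||Y|}$ for all $X,Y\subset[m]$;

\emph{(ii)} $K^+_{ij}\leq1/4$ and $K^-_{ij}\leq D/(4m)$, and all row sums are at most $D$;

\emph{(iii)} $\mu_1(K^++K^-)\geq\beta F(m,D,\beta)/(1+D/\beta^2)$.
\end{lemma}

\begin{proof}
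Part (i) follows from $\sum_{i\in X}i^{-1/2}\leq2\sqrt{|X|}$.

If $K^-_{ij}\neq0$, then $\sqrt{ij}\geq\beta m/D$, which gives (ii) for $K^-$. If $K^+_{ij}\neq0$, then $\sqrt{ij}\geq\beta$ and $j\leq i(D/\beta)^2+1\leq2i(D/\beta)^2$. So the entries of $K^+$ are at most $1/4$, and its $i$th row sum is at most
\[
\frac\beta{4\sqrt i}\cdot2\sqrt{2i}\,\frac D\beta<D.
\]

For (iii), let $\psi$ be the eigenfunction of Lemma \ref{sine}, scaled to have norm $1$, and put $x_i=\int_{i-1}^i\psi$. Then $\|x\|\leq1$. On $R^+\cup R^-$ we have $s,t\geq\beta^2/D$, and so $\sqrt{\lceil s\rceil\lceil t\rceil}\leq(1+D/\beta^2)\sqrt{st}$. As $\psi\geq0$, it follows that
\[
x^T(K^++K^-)x\geq\frac\beta{1+D/\beta^2}\iint\kappa(s,t)\psi(s)\psi(t)\,ds\,dt
=\frac{\beta F(m,D,\beta)}{1+D/\beta^2},
\]
as required.
\end{proof}

\subsection{The construction of $W$}

Let $n$, $d$ and $\alpha$ be as in Theorem \ref{low}; note that $d\geq16\log^3n$. Set
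\[
m=\lfloor n/4\rfloor,\qquad D=d/4,\qquad\beta=\alpha-100\sqrt{d\log n}.
\]
Then $\beta\geq\alpha(1-100/\log n)$, and for large $n$ we have $0<\beta<D\leq m$. Let $U=[2m]$ and $Z=[n]\setminus U$, so that $|Z|\geq n/2\geq|U|$. Define a matrix $M$ indexed by $U$, and a linear map $T:\mathbb R^n\to\mathbb R^U$, by
\[
M=\begin{pmatrix}K^+&-K^-\\-K^-&K^+\end{pmatrix},\qquad
(Tx)_i=x_i-\frac1{|Z|}\sum_{j\in Z}x_j.
\]
Finally, put
\[
N=T^TMT,\qquad W=\frac dnE_n+N.
\]

\begin{proof}[Proof of Theorem \ref{low}]
Since $T\one_{[n]}=0$, the matrix $W$ satisfies (a).

On $U\times U$ the matrix $N$ agrees with $M$. By Lemma \ref{blocks}(ii), its entries there are at most $1/4$ and at least $-D/(4m)\geq-d/(2n)$. The row sums $r_i$ of $M$ satisfy $|r_i|\leq D$, and every other entry of $N$ is either $-r_i/|Z|$ for some $i$, or $\sum_ir_i/|Z|^2$. These entries have modulus at most $D/|Z|\leq d/(2n)$. As $d/n\leq1/2$, this proves (b).

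Next, let $X,Y\subset U$, and let $X_1,X_2$ and $Y_1,Y_2$ be their parts in the two halves of $U$. By Lemma \ref{blocks}(i),
\[
-\sqrt{|X_1||Y_2|}-\sqrt{|X_2||Y_1|}\leq\frac{M(X,Y)}\beta\leq\sqrt{|X_1||Y_1|}+\sqrt{|X_2||Y_2|},
\]
and so $|M(X,Y)|\leq\beta\sqrt{|X||Y|}$. For an arbitrary $X\subset[n]$, put $\theta=|X\cap Z|/|Z|$. Then
\[
T\one_X=(1-\theta)\one_{X\cap U}-\theta\one_{U\setminus X}.
\]
By the concavity of the square root and $|U|\leq|Z|$,
\[
(1-\theta)\sqrt{|X\cap U|}+\theta\sqrt{|U\setminus X|}\leq\sqrt{|X\cap U|+\theta|Z|}=\sqrt{|X|}.
\]
Expanding $N(X,Y)=(T\one_X)^TM(T\one_Y)$ into four terms, we conclude that $|N(X,Y)|\leq\beta\sqrt{|X||Y|}$ for all $X,Y\subset[n]$. This is (c).

To prove (d), let $x$ be an eigenvector of $K^++K^-$ for its largest eigenvalue, and let $y=(x,-x,0)\in\mathbb R^n$. Then $y$ is orthogonal to $\one_{[n]}$, which is an eigenvector for $\mu_1(W)=d$. Also $Ty=(x,-x)$. Hence
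\[
\mu_2(W)\geq\frac{y^TWy}{\|y\|^2}=\mu_1(K^++K^-)\geq\frac{\beta F(m,D,\beta)}{1+D/\beta^2}.
\]
On the convex set $0<h\leq L/2$, both partial derivatives of $(L/\pi)\sin(\pi h/L)$ lie in $[0,1]$. Passing from $(n,d,\alpha)$ to $(m,D,\beta)$ changes $h$ and $L$ by $O(1)$, so
\[
F(m,D,\beta)=F(n,d,\alpha)+O(1).
\]
Moreover, $F(n,d,\alpha)\leq\log n$ and $\beta/(1+D/\beta^2)=\alpha(1-O(1/\log n))$. Now (d) follows.

Let $G$ be the $d$-regular graph given by Lemma \ref{round}(ii). The matrices $A(G)$ and $W$ have the same mean entry, so
\[
\disc(G)\leq\disc(W)+\|A(G)-W\|\leq\alpha.
\]
Finally, $\mu_2(G)\geq\mu_2(W)-\|A(G)-W\|\geq\alpha(F(n,d,\alpha)-O(1))$.
\end{proof}

Two choices of the parameters show that the leading constants of section \ref{gr} are optimal. First, take $d=2\lfloor n/4\rfloor$ and $\alpha=\sqrt{d\log^3n}$. Then $L=\log n-3\log\log n$ and $h=L/2-O(1)$, so $F=L/\pi-O(1)$. Hence, for every large $n$, there is a dense regular graph of order $n$ with
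\[
\mu_2(G)\geq\Big(\frac1\pi\log n-\log\log n\Big)\disc(G)>0.
\]
Second, fix $c\geq4$, and take $d=2\lfloor\sqrt n\rfloor$ and $\alpha=d/c$. Then $F\to\log c$ as $n\to\infty$. We obtain $d$-regular graphs with $\disc(G)\leq\alpha$ and
\[
\mu_2(G)\geq\alpha\big(\log(d/\alpha)-C-1\big),
\]
so the best leading constant in (\ref{bl}) is $1$.

Theorem \ref{low} does not cover $\alpha<\sqrt{d\log^3n}$. In particular, we do not know whether the term $\log\log n$ above can be removed.

\subsection{\label{levc}A conjecture of Lev}

Let $\mathsf M(G)$ be the maximum of $A(G)(X,Y)/\sqrt{|X||Y|}$ over nonempty sets $X,Y$. Lev \cite{Lev1} proved that
\[
\mu_1(G)\leq\Big(\frac14\log n+1\Big)\mathsf M(G),
\]
and conjectured that the logarithmic factor can be improved. In \cite{Lev2} he gave graphs for which $\mu_1/\mathsf M$ has order at least $\sqrt{\log n}$. For nonnegative matrices the logarithm is known to be necessary; see \cite{BL} and Appendix C of \cite{KLLW}. The blocks $K^\pm$ show that its order cannot be lowered for graphs either, and that Lev's constant is within a factor $\pi/2$ of the truth.

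\begin{proposition}
For every large $n$, there is a nonempty graph $H$ of order $n$ with
\[
\mu_1(H)\geq\Big(\frac1{2\pi}-o(1)\Big)\mathsf M(H)\log n.
\]
\end{proposition}

\begin{proof}
Take $m=D=n$ and $\beta=\sqrt n\log n$. Then $R^+=R^-$, so $K^+=K^-$. Also $F(n,n,\beta)=(1/\pi+o(1))\log n$. By Lemma \ref{blocks}(iii),
\[
\mu_1(K^+)\geq\Big(\frac1{2\pi}-o(1)\Big)\beta\log n.
\]
Lemma \ref{round}(i), with $d=n$, gives a graph $H$ with $\|A(H)-K^+\|=o(\beta)$. Thus $\mu_1(H)\geq\mu_1(K^+)-o(\beta)$, while $\mathsf M(H)\leq(1+o(1))\beta$ by Lemma \ref{blocks}(i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} Y. Bilu and N. Linial, Lifts, discrepancy and nearly optimal spectral gap, \emph{Combinatorica} \textbf{26} (2006), 495--519.

\bibitem{BN} B. Bollob\'as and V. Nikiforov, Hermitian matrices and graphs: singular values and discrepancy, \emph{Discrete Math.} \textbf{285} (2004), 17--32.

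\bibitem{Bu} S. Butler, Using discrepancy to control singular values for nonnegative matrices, \emph{Linear Algebra Appl.} \textbf{419} (2006), 486--493.

\bibitem{HJ} R. Horn and C. Johnson, \emph{Topics in Matrix Analysis}, Cambridge University Press, 1994.

\bibitem{KLLW} M. Kapralov, J. {\L}acki, S. Lattanzi and G. Weissenberg, Constant-factor local approximation for bipartite densest subgraph, arXiv:2610.24114.

\bibitem{Lev1} V. F. Lev, The largest eigenvalue and bi-average degree of a graph, arXiv:1106.0811.

\bibitem{Lev2} V. F. Lev, Discrete norms of a matrix and the converse to the Expander Mixing Lemma, arXiv:1410.5968.

\bibitem{Ni} V. Nikiforov, Cut-norms and spectra of matrices, arXiv:0912.0336.

\bibitem{Ol} R. I. Oliveira, Concentration of the adjacency matrix and of the Laplacian in random graphs with independent edges, arXiv:0911.0600.

\bibitem{Tr} J. A. Tropp, User-friendly tail bounds for sums of random matrices, \emph{Found. Comput. Math.} \textbf{12} (2012), 389--434.

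\end{thebibliography}

\end{document}
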